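\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\pX}{\partial X}
\newcommand{\e}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Harmonic measures of the horospherical foliation]{Harmonic measures of the horospherical foliation in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

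\begin{document}

\begin{abstract}
Let $M$ be a closed rank one manifold of nonpositive curvature. The Patterson-Sullivan measures define a harmonic measure $w^s$ for the strong stable foliation of the geodesic flow, whose density on $M$ is the Margulis function. Wu asked whether $w^s$ is the only harmonic measure and whether the leaves grow polynomially, as in negative curvature. We show that both answers are negative in every dimension $n\ge 3$: there are graph manifolds with uncountably many ergodic harmonic measures, carried by leaves of exponential growth. For every rank one manifold, we prove that an ergodic harmonic measure equals $w^s$ exactly when its Brownian motion has zero drift. As a consequence, the harmonic measure is unique whenever the universal cover has isolated flats.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M=X/\Gamma$ be a closed manifold of negative curvature with universal cover $X$, and let $h$ be the topological entropy of its geodesic flow. By a theorem of Margulis \cite{Mar}, the ball of radius $t$ about $x\in X$ has volume asymptotic to $c(x)e^{ht}/h$. Up to a constant factor, the \emph{Margulis function} $c(x)$ is the total mass of the Patterson-Sullivan measure $\mu_x$. It is therefore proportional to the density on $M$ of the probability measure $w^s$ on $SM$ whose lift to $SX=X\times\pX$ is a multiple of
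\begin{equation}\label{e:ws}
d\mu_x(\xi)\,d\Vol(x).
\end{equation}

Yue \cite{Yue} showed that $w^s$ is the only \emph{harmonic measure} of the strong stable foliation in the sense of Garnett \cite{Ga}. In other words, it is the only probability measure that is stationary for Brownian motion along horospheres. From this he derived integral formulas for $h$ and rigidity results for the Margulis function; see also \cite{Kn94}. Uniqueness comes in two steps. Horospheres grow polynomially, so by a theorem of Kaimanovich \cite{Kai} every harmonic measure comes from a holonomy invariant transverse measure. By Bowen and Marcus \cite{BM} there is only one such transverse measure.

For rank one manifolds of nonpositive curvature, the Patterson-Sullivan theory is due to Knieper \cite{Kn1,Kn2}, and the Margulis asymptotics to Link \cite{Link} and Wu \cite{Wu}. Formula \eqref{e:ws} still defines a harmonic measure. Using the work of Burniol Clotet \cite{Cl} on horocycle flows, Wu proved that it is the only one for surfaces without flat strips; more general surfaces are treated in \cite{Wu2}. He raised the following problem.

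\begin{question}[{\cite[Question 1.2]{Wu}}]\label{q:wu}
In nonpositive curvature, is the harmonic measure of the strong stable foliation unique? Is the volume growth of its leaves polynomial?
\end{question}

Uniqueness fails trivially on a flat torus, so the problem concerns rank one. In that case the strong stable foliation is minimal \cite{Bal82}, and the \emph{weak} stable foliation has a unique harmonic measure \cite{LS}. Minimal foliations with several harmonic measures are known in other settings \cite{De}, and Hamenst\"adt found non-uniqueness on weak stable foliations for Laplacians with an added drift; see the discussion in \cite{DK}.

\subsection{Statement of main results}
Throughout, $M=X/\Gamma$ is a closed connected $C^\infty$ manifold of nonpositive curvature and dimension $n\ge2$. A geodesic is \emph{regular} if it has no nonzero parallel Jacobi field orthogonal to it, and $M$ has \emph{rank one} if it has a regular geodesic. A strong stable leaf in $SX$ is identified with its horosphere in $X$. As in \cite{Yue,Wu}, it carries the metric induced from $X$.

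Our main result answers both parts of Question \ref{q:wu} in the negative.

\begin{thmm}\label{t:A}
For every $n\ge3$ there is a closed $n$-dimensional rank one manifold of nonpositive curvature whose strong stable foliation has uncountably many ergodic harmonic measures, each carried by leaves of exponential volume growth.
\end{thmm}

The examples are graph manifolds of the kind introduced by Gromov \cite{Gro}, with one short circle factor. It is easy to find leaves of exponential growth in them. The difficulty is to show that these leaves carry a \emph{finite} harmonic measure.

The next result says what every failure of uniqueness must look like. For an ergodic harmonic measure $\nu$, let $(x_T)$ be Brownian motion on a $\nu$-typical horosphere. Its \emph{drift} is
\[\ell(\nu):=\lim_{T\to\infty}d(x_0,x_T)/T,\]
where the distance is measured in $X$. The measure $\nu$ is \emph{completely invariant} if it is locally the product of leaf volume and a holonomy invariant transverse measure.

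\begin{thmm}\label{t:B}
Let $M$ have rank one and let $\nu$ be an ergodic harmonic measure of the strong stable foliation. The following are equivalent:
\begin{enumerate}
\item $\nu=w^s$;
\item $\nu$ is completely invariant;
\item $\ell(\nu)=0$;
\item the center of $\nu$-almost every horosphere is isolated in the Tits metric.
\end{enumerate}
\end{thmm}

Thus the foliations of Theorem \ref{t:A} are minimal and have a single holonomy invariant transverse measure up to scale, yet they have uncountably many ergodic harmonic measures with positive drift.

We say that $X$ has \emph{isolated flats} if each connected component of its Tits boundary is a point or the boundary sphere of a flat; see \cite{HK}. This includes the case in which $X$ contains no flat plane.

\begin{thmm}\label{t:C}
Let $M$ have rank one. If $X$ has isolated flats, then $w^s$ is the unique harmonic measure of the strong stable foliation. If $X$ contains no flat plane, then in addition the leaves have uniformly polynomial volume growth.
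\end{thmm}

In particular both answers are positive for all rank one surfaces, and the bound $n\ge3$ in Theorem \ref{t:A} is sharp. We do not know whether uniqueness fails for every nonpositively curved metric on a graph manifold.

We outline the proof of Theorem \ref{t:A} for $n=3$. The space $X$ contains a block $Y\times\RR$, where $Y$ is a tree-like surface with geodesic boundary. Take a ray in this block that makes a small angle with the factor $\RR$. Its horosphere consists of a copy of $Y$, with a sheet of infinite area attached along every boundary line. We must show that Brownian motion does not lose almost all of its time in the sheets. With respect to a suitable level function, the area of a sheet grows at an exponential rate that is at most proportional to the angle. On the other hand, a thin neck in the adjacent block yields a Hardy inequality for this level function. By the method of Agmon \cite{Ag}, the Green function then decays in the sheets at a definite rate. For a whole interval of angles the decay beats the growth, and each such angle gives its own harmonic measure.

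Theorem \ref{t:A} is proved in Sections 3--5, and Theorems \ref{t:B} and \ref{t:C} in Sections 6--7.

\section{Geometric and analytic toolbox}

In this section $M$ is any closed rank one manifold of nonpositive curvature. The letter $K$ denotes positive constants that may depend on $M$.

\subsection{Horospheres}
Fix $o\in X$, and let $b_\xi$ be the Busemann function of $\xi\in\pX$ with $b_\xi(o)=0$. It is convex and $C^2$, it has unit gradient, and its Hessian is bounded and jointly continuous in $(x,\xi)$ \cite{Es}. We identify $(x,\xi)$ with $-\nabla b_\xi(x)\in SX$. The space of horospheres is $\HH=\pX\times\RR$, where $(\xi,s)$ stands for $\{b_\xi=s\}$. The action of $\Gamma$ is given by
\begin{equation}\label{e:action}
\gamma^{-1}(\xi,s)=(\gamma^{-1}\xi,\ s-b_\xi(\gamma o)).
\end{equation}

Since the Hessians are bounded, there is $\varrho_0>0$ such that for every horosphere $H$ and $x\in H$, the set $H\cap B(x,\varrho_0)$ is $K$-bi-Lipschitz to a Euclidean ball. We call such a set a \emph{cell}. The following standard consequences hold uniformly in $H$; see \cite{SC} for the analytic ones.
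\begin{itemize}
\item The Poincar\'e inequality holds on cells. Positive solutions of $\Delta u=\lambda u$, $0\le\lambda\le1$, satisfy the local Harnack and Caccioppoli inequalities.
\item For $E\subset X$, the set $H\cap E$ is covered by at most $K\Vol(E')$ cells, where $E'$ is the unit neighborhood of $E$ in $X$.
\item The heat kernel $p_T$ of $H$ is positive and symmetric, and
\begin{equation}\label{e:gauss}
p_1(x,y)\le Ke^{-d_H(x,y)^2/K}.
\end{equation}
\end{itemize}

\subsection{Patterson-Sullivan measure and Knieper measure}
We use two facts from \cite[Chapter III]{Bal}. First, $\Gamma$ acts minimally on $\pX$. Second, the endpoints of a regular geodesic have open neighborhoods $U^-,U^+$ in $X\cup\pX$ such that each point of $U^-$ is joined to each point of $U^+$ by a unique geodesic, and all these geodesics meet a fixed ball. We fix such a pair $U^\pm$.

The Patterson-Sullivan measures are $\Gamma$-equivariant, have full support and satisfy $d\mu_x(\xi)=e^{-hb_\xi(x)}d\mu_o(\xi)$. Let $O_\gamma$ be the set of endpoints of rays from $o$ that meet $B(\gamma o,R)$. For each sufficiently large fixed $R$, the shadow lemma \cite{Kn1} gives
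\begin{equation}\label{e:shadow}
K^{-1}e^{-hd(o,\gamma o)}\le\mu_o(O_\gamma)\le Ke^{-hd(o,\gamma o)}.
\end{equation}
The Knieper measure $m$ is the unique measure of maximal entropy of the geodesic flow $\phi^t$ \cite{Kn2}, and it is Bernoulli \cite{CT}. On the geodesics from $U^-\cap\pX$ to $U^+\cap\pX$, its lift is equivalent to $\mu_o\times\mu_o\times dt$.

\subsection{Harmonic measures}
A \emph{test function} is a function $f$ on $SM$ whose lift to $X\times\pX$ is continuous together with its first two derivatives in $x$. Its Laplacian along horospheres is the continuous function
\[\Delta^sf=\Delta_xf-\mathrm{Hess}_xf(\nabla b_\xi,\nabla b_\xi)-(\Delta b_\xi)\langle\nabla b_\xi,\nabla_xf\rangle.\]
A probability measure $\nu$ on $SM$ is \emph{harmonic} if $\int\Delta^sf\,d\nu=0$ for all test functions. The harmonic measures form a compact convex set. By \cite{Ga}, $\nu$ is harmonic if and only if its lift to $SX$ has the form
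\begin{equation}\label{e:dis}
\int_{\HH}u_H\Vol_H\,d\Lambda(H),
\end{equation}
where $u_H$ is a positive harmonic function on $H$. (The induced metrics are only $C^1$. The version of Weyl's lemma needed for \eqref{e:dis} is contained in \cite{BKR}.) The measure is completely invariant if one can take $u_H=1$, and then $\Lambda$ is a $\Gamma$-invariant Radon measure. By the coarea formula, $w^s$ is completely invariant, with $\Lambda$ proportional to
\[d\Lambda_0(\xi,s):=e^{-hs}\,ds\,d\mu_o(\xi).\]

A harmonic measure is \emph{ergodic} if every Borel union of leaves has measure $0$ or $1$. By \eqref{e:dis}, the normalized restriction of a harmonic measure to a Borel union of leaves is harmonic, so extreme points are ergodic. A harmonic measure is stationary for leafwise Brownian motion. If it is ergodic, so is the time-one shift on the space of Brownian paths \cite{Ga,Kai}.

\section{Graph manifolds with thin necks}

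Fix $n\ge3$ and put $k=n-2$. The manifold will depend on a small parameter $\e$, and the horosphere on a parameter $a$. In Sections 3--5, constants denoted by $C$ are \emph{independent of $\e$ and $a$}, while constants denoted by $K$ may depend on them. Neither kind depends on the boundary line $W$ or on the parameter $\lambda$ introduced below.

\subsection{The necks}
\begin{lemma}\label{l:cantor}
There are a closed hyperbolic surface $S$, points $p_1,\dots,p_k\in S$, numbers $\delta\in(\frac12,1)$ and $r_0\in(0,1)$, and probability measures $\mm_i$ on the circles of directions at $p_i$, such that:
\begin{enumerate}
\item $\mm_i(I)\le C|I|^\delta$ for every arc $I$;
\item the discs $B(p_j,3r_0)$ are embedded and disjoint, and a ray from $p_i$ with direction in $\supp\mm_i$ stays outside all of them after time $3r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ have genus two and contain a one-holed torus $S_1$ bounded by a short geodesic. Complete $S_1$ by attaching a funnel. The function that equals $1$ on $S_1$ and decreases linearly to $0$ over unit distance has small Rayleigh quotient. So the bottom of the spectrum is less than $1/4$, and the critical exponent $\delta$ of $\pi_1S_1$ exceeds $1/2$ \cite{Su87}. The Patterson measure on the limit set satisfies (1) from any base point \cite{Su79}.

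Choose distinct points $p_j$ at distance at least $2d>0$ from $S_1$. After lifting $p_i$ and $S_1$ to the hyperbolic plane, regard the limit set as a set of directions at $p_i$. There is $T_0$ such that all the corresponding rays stay within distance $d$ of $S_1$ after time $T_0$. Only finitely many of them hit some $p_j$ at a time in $(0,T_0]$. Restrict the measure to a compact set of positive measure that misses these directions, and normalize. Then (2) holds for small $r_0$.
\end{proof}

Let $0<\e\le(r_0/4)^2$. By smoothing $\max(1,\e^{-1}\sinh r)$, choose a smooth convex function $F$ on $[0,\infty)$ with
\[F(r)=1\ \text{ for }r\le\e/2,\qquad F(r)=\e^{-1}\sinh r\ \text{ for }r\ge2\e.\]
Let $(r,\omega)$ be polar coordinates at $p_i$ and put $t=\e\omega$. Replace each $p_i$ by a boundary circle, and replace the metric on $B(p_i,3r_0)$ by
\[dr^2+F(r)^2dt^2,\qquad t\in\RR/2\pi\e\ZZ.\]
This gives a nonpositively curved surface $\Sigma_\e$ with $k$ geodesic boundary circles. It is flat near its boundary, and it agrees with $S$ outside the \emph{necks} $\{r\le2\e\}$.

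\subsection{The manifold}
Fix, independently of $\e$, a compact orientable surface $\Sigma$ of nonpositive curvature and negative Euler characteristic, bounded by $k$ geodesics of length $1$ with disjoint flat collars $[0,1]\times\RR/\ZZ$. Such a surface is obtained by rescaling one of the above and attaching flat cylinders. With $\TT^j=(\RR/\ZZ)^j$, put
\[A_0=\Sigma\times(\RR/2\pi\e\ZZ)\times\TT^{k-1},\qquad A_1=\Sigma_\e\times\TT^k.\]
A boundary torus of $A_0$ has coordinates $(s,t,z)$, where $s$ is arclength on $\partial\Sigma$. Glue the $i$-th boundary torus of $A_0$ to the $i$-th boundary torus of $A_1$ by matching $t$ with $t$, $s$ with the $i$-th coordinate of $\TT^k$, and $z$ with the remaining coordinates. The result is a closed smooth $n$-manifold $M=M_\e$ of nonpositive curvature. For $n=3$ the coordinate $z$ is absent.

The components of the preimages of $A_0$ and $A_1$ in $X$ are called \emph{blocks}, and their boundary components \emph{walls}. Blocks are convex. Each wall is a flat totally geodesic hyperplane separating $X$.

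\begin{lemma}\label{l:growth}
The manifold $M$ has rank one. Balls of radius $R$ in $X$ have volume at most $Ke^{h_\e R}$, where $h_\e=C\log(1/\e)$.
\end{lemma}

\begin{proof}
At a point of $A_1$ write the tangent space as $\Pi\oplus\RR^k$, with $\Pi$ tangent to $\Sigma_\e$. The curvature of $\Sigma_\e$ puts the rotations of $\Pi$ in the holonomy algebra. The curvature of $\Sigma$, transported through the $i$-th torus, adds the rotations of a plane spanned by $e_i$ and a vector of $\Pi$. Together these generate $\mathfrak{so}(n)$, so $X$ is irreducible. It is not symmetric, since it is flat on an open set but not everywhere. By the rank rigidity theorem \cite[Chapter IV]{Bal}, $M$ has rank one.

Put $\varrho=r_0/10$. We claim that every ball of radius $2\varrho$ in $X$ is covered by $C/\e$ balls of radius $\varrho$. If the ball misses the lifts of the necks, its curvature is at least $-C$ and the claim follows by comparison. Otherwise it lies within distance $r_0$ of a wall. There the metric is $dr^2+F^2dt^2+ds^2+dz^2$ with $1\le F\le2/\e$, where $F=1$ on the side of $A_0$, and we cover the ball by coordinate boxes. By induction, a ball of radius $(j+1)\varrho$ is covered by $(C/\e)^j$ balls of radius $\varrho$.
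\end{proof}

\subsection{Functions on the base of a block}
Let $Y$ be the universal cover of $\Sigma$. The letter $W$ will always denote a boundary line of $Y$. Since $\pi_1\Sigma$ is nonamenable, the spectral gap of its Cayley graph and the local Poincar\'e inequality give $\int_Yf^2\le C\int_Y|\nabla f|^2$ for $f\in W^{1,2}(Y)$, with no boundary condition. Adding the trace inequality in each collar, we get
\begin{equation}\label{e:gap}
\int_Yf^2+\sum_W\int_Wf^2\le C\int_Y|\nabla f|^2.
\end{equation}

Let $\alpha:\RR\to Y$ be a lift of a closed geodesic that is not homotopic to a multiple of a boundary curve. It misses the collars, since a geodesic that meets a collar either is parallel to the boundary or runs into it. Let $\eta=\alpha(+\infty)$, and let $\beta:Y\to\RR$ be the Busemann function of $\eta$.

\begin{lemma}\label{l:base}
For every $W$ there are a point $y_W\in W$ and $C$-Lipschitz functions $\sigma_W:Y\to\RR$ and $\chi_W:Y\to[0,1]$, constant on each boundary line other than $W$, with the following properties. Put $\beta_W=\beta(y_W)$, and let $s$ be arclength on $W$ measured from $y_W$.
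\begin{enumerate}
\item On $W$ we have $\chi_W=1$, $\sigma_W=\beta-\beta_W$ and $\big|\beta-\beta_W-|s|\big|\le C$.
\item All the functions $\chi_W$ vanish on a fixed ball $B(\alpha(0),d_0)$.
\item Let $E_W$ be the unit neighborhood of $\supp\nabla\chi_W$. For every $\kappa>0$,
\[\sup_{y\in Y}\ \sum_{W:\,y\in E_W}e^{\kappa(2\sigma_W(y)-\beta(y)+\beta_W)}<\infty.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The space $Y$ is Gromov hyperbolic. The line $\alpha$ and the boundary lines cover finitely many closed geodesics, and no two of them share an endpoint. Hence the nearest point projection $\pi_W:Y\to W$ maps $\alpha$ and each $W'\ne W$ to a set of diameter at most $C$. Put $y_W=\pi_W(\alpha(0))$ and $d_W(y)=d(\pi_W(y),y_W)$.

By hyperbolicity there is $L_0$ such that, if $d_W(y)\ge L_0$, the ray from $y$ to $\eta$ passes within distance $C$ of $y_W$. Whenever that ray passes within a bounded distance of $y_W$, we have
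\begin{equation}\label{e:pass}
|\beta(y)-\beta_W-d(y,y_W)|\le C.
\end{equation}
In particular \eqref{e:pass} holds for all $y\in W$.

Let $\sigma_W=d_W$ outside the collars. Across the collar of $W$, interpolate linearly between $d_W$ and $\beta\circ\pi_W-\beta_W$. Across the collar of $W'\ne W$, interpolate between $d_W$ and one of its values on $W'$. Then $\sigma_W$ is $C$-Lipschitz and $|\sigma_W-d_W|\le C_0$ for some constant $C_0$. With $L=L_0+C_0+1$, set
\[\chi_W=\max\big\{\min(1,(\sigma_W-L)_+),\ (1-d(\cdot,W))_+\big\}.\]
Properties (1) and (2) follow.

If $y\in E_W$, then $\sigma_W(y)\le C$, and $y$ is within a bounded distance of either $y_W$ or a point where $d_W\ge L_0$. So the ray from $y$ to $\eta$ passes within distance $C$ of $y_W$. By \eqref{e:pass}, the exponent in (3) is at most $\kappa(C-d(y,y_W))$. A ball of bounded radius meets boundedly many boundary lines. For fixed $y$ and $j$, therefore, at most $C$ of the lines in the sum satisfy $j\le d(y,y_W)\le j+1$. This proves (3).
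\end{proof}

\section{A Hardy inequality on horospheres}

\subsection{The horosphere and its sheets}
Fix a block $\BB=Y\times\RR\times\RR^{k-1}$, with coordinates $(y,t,z)$. Let
\begin{equation}\label{e:range}
\e^{1/6}\le a\le\tfrac12,\qquad a'=\sqrt{1-a^2}.
\end{equation}
The ray $T\mapsto(\alpha(aT),-a'T,0)$ has a Busemann function $b:X\to\RR$ with
\[b=a\beta+a't\quad\text{on }\BB.\]
The subgroup $\ZZ^{k-1}$ of $\pi_1A_0$ preserves $b$. It also preserves $\BB$ and every adjacent block, and acts on them by translations in $z$. In Sections 4 and 5 we put
\[H:=\{b=0\}/\ZZ^{k-1}.\]

The part $H_0$ of $H$ lying in $\BB$ is the graph $t=-a\beta/a'$. It is $2$-bi-Lipschitz to $Y\times\TT^{k-1}$, and we regard functions on $Y$ as functions on $H_0$. Each line $W$ determines a wall of $\BB$. Let $X_W$ be the closed half of $X$ behind this wall, and let the \emph{sheet} $H_W$ be the part of $H$ lying in $X_W$.

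The normal exponential map of the wall gives global coordinates $(r,t,s,z)$ on $X_W$, where $r$ is the distance to the wall. Let $\mm$ be the periodic lift to $\RR$ of the measure $\mm_i$ belonging to this wall. Put $w(r)=r_0e^{-r}$ and
\[\UU=\{r<2r_0\}\cup\{d(t/\e,\supp\mm)<2w(r)\}\subset X_W.\]
Together with each of its points, $\UU$ contains the normal segment from that point to the wall. Since $2w(r)\sinh r\le r_0$, Lemma \ref{l:cantor}(2) shows that these segments never enter a second neck. Thus $\UU$ lies in the block adjacent to $\BB$, and on $\UU$ the metric is
\begin{equation}\label{e:metric}
dr^2+F(r)^2dt^2+ds^2+dz^2.
\end{equation}

\begin{lemma}\label{l:shape}
On $\UU$ the function $b$ does not depend on $z$. For $r<2r_0$,
\begin{equation}\label{e:eik}
b=a't+q(r,s),\qquad\text{where}\quad q_r^2+q_s^2=1-a'^2/F^2.
\end{equation}
On $X_W$ we have $0\le b_r\le1$, and $b_r\ge\frac12$ when $r\ge4\e$. At points of $H_W$,
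\begin{equation}\label{e:depth}
\tfrac12(r-4\e)_+\le-a't-a\beta(s)\le r.
\end{equation}
\end{lemma}

\begin{proof}
The ray defining $b$ moves away from the wall, so every asymptotic ray starting in $X_W$ crosses the wall. Hence for $x\in X_W$,
\[b(x)=\min\{d(x,x')+b(x'):\ x'\text{ in the wall}\}.\]
This shows that $b_r\ge0$. Translations in $s$ and $z$ are isometries of the adjacent block, and translations in $t$ are isometries of the convex set $\{r<2r_0\}$. On the wall, $b=a't+a\beta(s)$. It follows that $b$ is independent of $z$ on $\UU$, and that $b=a't+q(r,s)$ with $|q_s|\le a$ for $r<2r_0$. The identity in \eqref{e:eik} is $|\nabla b|=1$.

At $r=4\e$ we have $F\ge4$, so $q_r^2\ge1-\frac14-\frac1{16}>\frac14$. Since $b$ is convex along normal geodesics, $b_r\ge\frac12$ for all larger $r$. Integrating $b_r$ from the wall gives \eqref{e:depth}.
\end{proof}

\subsection{The level function}
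We modify the coordinate $t$ so that it varies only inside $\UU$. Let $D$ be the distribution function of $2\pi\mm$ with $D(0)=0$. Then $|D(\omega)-\omega|\le2\pi$. Put
\[\Theta(r,\omega)=\frac1{2w(r)}\int_{\omega-w(r)}^{\omega+w(r)}D.\]
By Lemma \ref{l:cantor}(1), $|\Theta_r|\le Cw^\delta$ and $|\Theta_\omega|\le Cw^{\delta-1}$. Both derivatives vanish unless $d(\omega,\supp\mm)\le w(r)$. Fix a smooth function $\zeta$ with values in $[0,1]$, equal to $0$ for $r\le r_0/2$ and to $1$ for $r\ge r_0$. On $X_W$ define
\[\tilde t=(1-\zeta(r))\,t+\zeta(r)\,\e\,\Theta(r,t/\e).\]
Then $|\tilde t-t|\le C\e$, and $\nabla\tilde t$ vanishes outside $\UU$. By \eqref{e:metric},
\begin{equation}\label{e:grad}
|\nabla\tilde t|\le C/F\ \text{ for }r\le r_0,\qquad|\nabla\tilde t|\le C\e e^{-\delta r}\ \text{ for }r\ge r_0.
\end{equation}
Put $\rho=\sqrt\e$, so that $4\e\le\rho\le r_0/4$. From \eqref{e:grad} and the definition of $F$,
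\begin{equation}\label{e:decay}
F^{-1}+F|\nabla\tilde t|^2\le C\rho\,e^{-(2\delta-1)r}\qquad\text{on }\UU\cap\{r\ge\rho\}.
\end{equation}
The right side decays because $\delta>1/2$.

Define the \emph{level function} $\tau:H\to\RR$ by
\[\tau=\beta\ \text{ on }H_0,\qquad\tau=-\frac{a'}{a}\,\tilde t\ \text{ on each }H_W.\]
The two formulas agree on the walls, so $\tau$ is $K$-Lipschitz. From now on gradients are taken along $H$, which can only decrease their norms.

\begin{proposition}\label{p:hardy}
For all $a$ as in \eqref{e:range} and all $f\in W^{1,2}(H)$,
\[\int_{H_0}f^2+\int_H|\nabla\tau|^2f^2\le C\int_H|\nabla f|^2.\]
\end{proposition}

\begin{proof}
We may assume that $f$ is $C^1$ with compact support. We show that for every $W$,
\begin{equation}\label{e:sheet}
\int_{H_W}|\nabla\tilde t|^2f^2\le\frac{C\rho}{a}\,Q,\qquad Q:=\int_{H_W}|\nabla f|^2+\int_{H_W\cap H_0}f^2\,ds\,dz.
\end{equation}
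Since $\rho\le a^3$, this gives $\int_{H_W}|\nabla\tau|^2f^2\le CQ$. Summing over $W$ and using \eqref{e:gap} then proves the proposition. The integrand in \eqref{e:sheet} is supported in $\UU$, where $H$ is a Riemannian product with the factor $\TT^{k-1}$. We therefore fix $z$ and omit it.

\emph{Step 1: the region $r\le2\rho$.} By \eqref{e:eik}, this part of $H_W$ is a graph over the strip $0\le r\le2\rho$, $s\in\RR$. In these coordinates the area element is $dA=(F/a')\,dr\,ds$, and
\[|\nabla f|^2=f_r^2+f_s^2-(f_rq_r+f_sq_s)^2\ge\frac{a'^2}{F^2}\,f_r^2.\]
Hence $\iint f_r^2F^{-1}\,dr\,ds\le CQ$. Moreover $\int_0^{2\rho}F\,dr\le C\rho^2/\e=C$. The Cauchy-Schwarz inequality in $r$ gives
\begin{equation}\label{e:layer}
\int_\RR f(r,s)^2\,ds\le CQ\qquad(0\le r\le2\rho).
\end{equation}
Since $F|\nabla\tilde t|^2\le C$ here, this region contributes at most $C\rho Q$ to \eqref{e:sheet}.

\emph{Step 2: the region $r\ge2\rho$.} Since $\frac12\le b_r\le1$ for $r\ge\rho$, the set $H_W\cap\{r\ge\rho\}$ is a graph $r=R(t,s)$, with $|R_s|\le2$ inside $\UU$. There $dA=(F/b_r)\,ds\,dt$. Let $I_t$ be the set of $s$ for which the point of this graph over $(t,s)$ exists and lies in $\UU$. Regarding $f$ now as a function of $(t,s)$, we have
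\begin{equation}\label{e:energy}
\int\!\!\int_{I_t}f_s^2\,F\,ds\,dt\le CQ.
\end{equation}
By \eqref{e:depth} and Lemma \ref{l:base}(1), for fixed $t$ the set $\{s:R(t,s)\le j\}$ has length at most $C(1+j)/a$. Together with \eqref{e:decay} this gives
\begin{equation}\label{e:line}
\int_{I_t}\big(F^{-1}+F|\nabla\tilde t|^2\big)\,ds\le C\rho/a.
\end{equation}

Let $s_0\in I_t$ with $R_0:=R(t,s_0)\ge2\rho$. The function $s\mapsto b(R_0,t,s)$ is convex, so it stays nonnegative on one side of $s_0$. On that side $R\le R_0$, so the curve $s\mapsto(R,t,s)$ remains in $\UU$. It reaches $R=\rho$, because $\beta(s)\to\infty$. On the way it crosses the set $J_t=\{s:\rho\le R(t,s)\le2\rho\}$ in an interval of length at least $\rho/2$. Average over this interval, and use the Cauchy-Schwarz inequality and \eqref{e:line}:
\[f(t,s_0)^2\le\frac C\rho\int_{J_t}f^2\,ds+\frac{C\rho}a\int_{I_t}f_s^2\,F\,ds.\]
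Comparing the two expressions for $dA$ shows that $ds\,dt\le2\,dr\,ds$ on the layer $\rho\le r\le2\rho$. By \eqref{e:layer}, \eqref{e:energy} and $\rho\le a$, the integral over $t$ of the right side is therefore at most $CQ$. Now multiply by $|\nabla\tilde t|^2dA$, integrate in $s_0$ using \eqref{e:line}, and then integrate in $t$. This region contributes at most $C\rho Q/a$, and \eqref{e:sheet} follows.
\end{proof}

\subsection{Growth of the sheets}
Measured by $\tau$, the sheets grow slowly when $a$ is small. We need this in the following form.

\begin{lemma}\label{l:L1}
Let $\kappa\ge10ah_\e$. For every $W$ and $f\in W^{1,2}(H)$,
\[\int_{H_W}e^{-\kappa(\tau-\beta_W)}|f|\le K\|\nabla f\|_{L^2(H)},\]
where $K$ may also depend on $\kappa$.
\end{lemma}

\begin{proof}
On $H_W$ we have $|a\tau+a't|\le C\e\le Ca$. By \eqref{e:depth} and Lemma \ref{l:base}(1),
\[\tfrac12r+a|s|\le a(\tau-\beta_W)+Ca.\]
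In particular $\tau-\beta_W\ge-C$. For $j\ge1$ put $H_W^j=H_W\cap\{\tau-\beta_W\le j\}$. On this set $r\le2aj+C$, while $s$ and $t$ range over intervals of length $Cj$. By Lemma \ref{l:growth}, $H_W^j$ is covered by $Kj^2e^{2ah_\e j}$ cells centered in it.

Let $x=(r,t,s,z)$ be the center of one of them. Let $x'$ be the point of $H_W\cap H_0$ with the same $s$ and $z$. By \eqref{e:depth}, $d(x,x')\le3r$, so $-3r\le b\le0$ on the segment $[x,x']$. Pushing this segment along $\nabla b$ onto $\{b=0\}$ gives a path in the horosphere from $x$ to $x'$, contained in $B(x,6r)$. Consequently the cells at $x$ and $x'$ are joined by a chain of at most $Ke^{6h_\e r}$ cells of bounded multiplicity, in which consecutive cells overlap in a set of volume at least $1/K$.

The last cell meets $H_0$ in a set of volume at least $1/K$. By Proposition \ref{p:hardy} and the Poincar\'e inequality, the mean of $|f|$ on it is at most $K\|\nabla f\|_2$. Applying the Poincar\'e and Cauchy-Schwarz inequalities along the chain, the integral of $|f|$ over the first cell is at most $Ke^{3h_\e r}\|\nabla f\|_2$. Therefore
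\[\int_{H_W^j}|f|\le Kj^2e^{8ah_\e j}\|\nabla f\|_2.\]
Multiply by $e^{-\kappa j}$ and sum over $j$.
\end{proof}

\section{Non-uniqueness of harmonic measures}

\subsection{Time spent in the block}
Fix a continuous function $\varphi\ge0$ on $H$ with integral $1$, supported in the part of $H_0$ over $B(\alpha(0),d_0/2)$. For $0<\lambda\le1$ let $u_\lambda\in W^{1,2}(H)$ solve
\[\lambda u_\lambda-\Delta u_\lambda=\varphi.\]
The resolvent is sub-Markovian, so $u_\lambda$ is positive and integrable. By the Caccioppoli and Harnack inequalities, $|\nabla u_\lambda|$ is integrable too. Integration by parts with cutoff functions then gives
\begin{equation}\label{e:parts}
\int_Hu_\lambda\Delta f=\int_H(\lambda u_\lambda-\varphi)f
\end{equation}
whenever $f$, $\nabla f$ and $\Delta f$ are bounded. In particular $\lambda u_\lambda$ is a probability density. It is the law of Brownian motion stopped at an independent exponential time of mean $1/\lambda$.

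\begin{proposition}\label{p:time}
There is $\kappa>0$, independent of $\e$ and $a$, with the following property. If \eqref{e:range} holds and $10ah_\e\le\kappa$, then
\[\int_Hu_\lambda\le K\int_{H_0}u_\lambda\qquad\text{for all }0<\lambda\le1.\]
\end{proposition}

\begin{proof}
Write $u=u_\lambda$ and fix $W$. Extend the functions of Lemma \ref{l:base} from $H_0$ to $H$ as follows. On $H_W$ put $\sigma_W=\tau-\beta_W$ and $\chi_W=1$. On every other sheet extend them by constants. Both extensions are Lipschitz. Put
\[\psi_W=2\sigma_W-(\tau-\beta_W).\]
Then $\psi_W=\tau-\beta_W$ on $H_W$. Moreover $|\nabla\psi_W|\le C$ on $H_0$, and $|\nabla\psi_W|=|\nabla\tau|$ on all sheets. By Proposition \ref{p:hardy} we can fix $\kappa>0$, independent of $\e$, $a$ and $W$, such that
\begin{equation}\label{e:kappa}
\kappa^2\int_H|\nabla\psi_W|^2f^2\le\frac14\int_H|\nabla f|^2\qquad\text{for all }f\in W^{1,2}(H).
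\end{equation}

For $N>0$ let $\Phi=\chi_We^{\kappa\min(\psi_W,N)}$ and $f=\Phi u$. The function $\Phi$ is bounded and Lipschitz, and it vanishes on $\supp\varphi$. Testing the equation for $u$ against $\Phi^2u$ gives
\begin{align*}
\int_H|\nabla f|^2+\lambda\int_Hf^2&=\int_H|\nabla\Phi|^2u^2\\
&\le2\kappa^2\int_H|\nabla\psi_W|^2f^2+2\int_H|\nabla\chi_W|^2e^{2\kappa\psi_W}u^2.
\end{align*}
Absorb the first term by \eqref{e:kappa}, apply Lemma \ref{l:L1} to $f$, and let $N\to\infty$. We obtain
\[\int_{H_W}u\le K\Big(\int_{\supp\nabla\chi_W}e^{2\kappa\psi_W}u^2\Big)^{1/2}.\]

The set $\supp\nabla\chi_W$ lies in $H_0$, at a definite distance from $\supp\varphi$. Cover it with bounded multiplicity by balls of $H$ of a small fixed radius, centered in it. Each ball meets $H_0$ in a set of volume at least $1/K$. By the Harnack inequality, $e^{\kappa\psi_W}u$ varies by at most a factor $K$ on each ball. Since the $\ell^2$ norm of a sequence is at most its $\ell^1$ norm,
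\[\int_{H_W}u\le K\int_{H_0}\mathbf 1_{E_W}\,e^{\kappa\psi_W}u.\]
Now sum over $W$ and use Lemma \ref{l:base}(3).
\end{proof}

\subsection{One harmonic measure for each angle}
\begin{proof}[Proof of Theorem \ref{t:A}]
Since $h_\e=C\log(1/\e)$, we can fix $\e$ so small that
\[\e^{1/6}<\min\{1/2,\ \kappa/(10h_\e)\}.\]
Let $M=M_\e$, which has rank one by Lemma \ref{l:growth}, and let $a$ be any number between these two bounds.

Consider the unit vectors $(av,-a',0)$ based in $\BB$, where $v$ is the initial vector of a geodesic ray in $Y$. They project to a compact set $V_a\subset SM$. The map $x\mapsto-\nabla b(x)$ sends $H$ to a strong stable leaf in $SM$, and it sends $H_0$ into $V_a$. Let $\nu_\lambda$ be the image of $\lambda u_\lambda\Vol_H$. By \eqref{e:parts} and Proposition \ref{p:time},
\[\Big|\int\Delta^sf\,d\nu_\lambda\Big|\le2\lambda\|f\|_\infty\quad\text{for every test function }f,\qquad\nu_\lambda(V_a)\ge1/K.\]
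Any weak limit as $\lambda\to0$ is therefore a harmonic measure that gives positive mass to the compact set $V_a$. The function $\nu\mapsto\nu(V_a)$ is affine and upper semicontinuous, so it attains its maximum over the harmonic measures at an extreme point $\nu_a$. This measure is ergodic. Hence it is carried by the union $Z_a$ of the leaves that meet $V_a$, which is a $\sigma$-compact set.

We claim that if two rays tangent to lifts of $V_a$ and $V_{\tilde a}$ are asymptotic, then they lie in the same block and $a=\tilde a$. Suppose the first ray lies in $\BB$ and the second in $\gamma\BB\ne\BB$. Let $\BB'$ be the first block after $\BB$ on the way to $\gamma\BB$. The segments joining corresponding points of the rays have bounded length and cross two fixed distinct walls of $\BB'$. Two boundary lines of the universal cover of $\Sigma_\e$ stay within a given distance only along bounded sets. So the coordinate $t$ is bounded along the first ray, which is absurd. Thus both rays lie in $\BB$. Asymptotic rays in a product have equal speeds in each factor, so $a=\tilde a$.

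By the claim, the sets $Z_a$ are pairwise disjoint, and the measures $\nu_a$ are distinct.

Finally, a leaf in $Z_a$ lifts to a horosphere that meets $\BB$ in a bi-Lipschitz copy of $Y\times\RR^{k-1}$. By the claim, the stabilizer of this horosphere preserves $\BB$. It acts on $Y$ through a subgroup of the free group $\pi_1\Sigma$ that fixes a point at infinity, hence through a trivial or cyclic group. The quotient of $Y$ by such a group has exponential volume growth, and therefore so does the leaf.
\end{proof}

\section{Completely invariant measures}

From now on $M$ is again an arbitrary closed rank one manifold of nonpositive curvature. The following proposition is due to Bowen and Marcus \cite{BM} in negative curvature; see \cite{Rob} for noncompact versions and \cite{Cl} for surfaces.

\begin{proposition}\label{p:inv}
Every $\Gamma$-invariant Radon measure $\Lambda$ on $\HH$ is a multiple of $\Lambda_0$. In particular, $w^s$ is the only completely invariant probability measure.
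\end{proposition}

\begin{lemma}\label{l:ac}
For every compact interval $I$, the measure $E\mapsto\Lambda(E\times I)$ on $\pX$ is absolutely continuous with respect to $\mu_o$.
\end{lemma}

\begin{proof}
By minimality, finitely many translates of $U^-$ cover $X\cup\pX$ outside a compact subset of $X$. We can therefore choose $R>\diam M$ so large that \eqref{e:shadow} holds and the shadow of $B(o,R)$, seen from any point of $X$, contains one of finitely many translates of $U^+\cap\pX$. The set $\gamma^{-1}O_\gamma$ is such a shadow. By minimality again, there is a finite set $G\subset\Gamma$ with
\begin{equation}\label{e:cover}
\bigcup_{g\in G}g\gamma^{-1}O_\gamma=\pX\qquad\text{for every }\gamma\in\Gamma.
\end{equation}

Let $\Gamma_T=\{\gamma:|d(o,\gamma o)-T|\le\diam M\}$. The sets $O_\gamma$, $\gamma\in\Gamma_T$, cover $\pX$ with bounded multiplicity, so $\#\Gamma_T\ge e^{hT}/K$ by \eqref{e:shadow}. For $\gamma\in\Gamma_T$ and $\xi\in O_\gamma$ we have $|b_\xi(\gamma o)+T|\le3R$. By \eqref{e:action} and \eqref{e:cover}, there are compact intervals $I'$ and $I''$, independent of $T$ and $\gamma$, such that
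\[\gamma^{-1}(O_\gamma\times I)\subset\pX\times(T+I')\subset\bigcup_{g\in G}g\gamma^{-1}(O_\gamma\times I'').\]
Let $N(T)$ be the $\Lambda$-measure of the middle set. Summing the second inclusion over $\Gamma_T$ gives
\[\#\Gamma_T\cdot N(T)\le K\Lambda(\pX\times I'').\]
The first inclusion and \eqref{e:shadow} now give $\Lambda(O_\gamma\times I)\le K'\mu_o(O_\gamma)$, with $K'$ independent of $\gamma$ and $T$.

Cover a closed set $E$ by the shadows $O_\gamma$, $\gamma\in\Gamma_T$, that meet it. Their angular diameters at $o$ tend to zero as $T\to\infty$. Hence $\Lambda(E\times I)\le KK'\mu_o(E)$.
\end{proof}

\begin{lemma}\label{l:erg}
The action of $\Gamma$ on $(\HH,\Lambda_0)$ is ergodic.
\end{lemma}

\begin{proof}
A $\Gamma$-invariant Borel set $E\subset\HH$ defines a union of strong stable leaves $\hat E\subset SM$. This set is also a union of Pesin stable manifolds of $\phi^1$. By \cite[Theorem B]{LY}, such sets belong to the Pinsker algebra of $(\phi^1,m)$, which is trivial since $m$ is Bernoulli. After passing to the complement we may assume that $m(\hat E)=0$. The product structure of $m$ shows that $E\cap(U^+\times\RR)$ is $\Lambda_0$-null. The translates of $U^+$ cover $\pX$, so $\Lambda_0(E)=0$.
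\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inv}]
Translations in $s$ commute with $\Gamma$. Convolve $\Lambda$ in $s$ with a nonnegative continuous function of compact support. The result is $\Gamma$-invariant, and it is absolutely continuous with respect to $\Lambda_0$ by Lemma \ref{l:ac}. By Lemma \ref{l:erg} it is a multiple of $\Lambda_0$. Now let the function tend to the Dirac mass at $0$.
\end{proof}

\section{Drift and uniqueness of harmonic measures}

Let $\nu$ be an ergodic harmonic measure, with densities $u=u_H$ as in \eqref{e:dis}. Let $(x_T)$ be the Brownian path lifted to a horosphere $H$ with center $\xi$, observed at integer times $T$. By \eqref{e:gauss}, the distance $d_H(x_0,x_1)$ is integrable. So $\ell(\nu)$ exists and is constant by the subadditive ergodic theorem.

\subsection{Spreading and direction of Brownian paths}
The first lemma is a form of Kaimanovich's entropy argument \cite{Kai}.

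\begin{lemma}\label{l:spread}
If $\nu$ is not completely invariant, there is $\vartheta>0$ with the following property. For $\nu$-almost every starting point and all sets $A_T\subset H$ with $\Vol_H(A_T)=O(e^{\vartheta T})$, we have $\mathbb P(x_T\in A_T)\to0$.
\end{lemma}

\begin{proof}
The Harnack inequality gives $|\log u(x)-\log u(y)|\le K(1+d_H(x,y))$. With \eqref{e:gauss}, this shows that $u$ is invariant under the heat semigroup and that $p_1(x,y)\le Ku(y)/u(x)$. By the semigroup property and symmetry,
\begin{equation}\label{e:pT}
p_T(x,y)\le K\,u(y)/u(x)\qquad(T\ge1).
\end{equation}
The mean of $u(x_1)/u(x_0)$ is $1$. Since $p_1>0$ and $u$ is not almost surely constant, Jensen's inequality gives
\[3\vartheta:=\mathbb E\log\frac{u(x_0)}{u(x_1)}>0.\]
By the ergodic theorem, $u(x_T)/u(x_0)\le e^{-2\vartheta T}$ with probability tending to one. Hence \eqref{e:pT} gives
\[\mathbb P(x_T\in A_T)\le o(1)+Ke^{-2\vartheta T}\Vol_H(A_T).\qedhere\]
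\end{proof}

We write $\angle$ for the angle metric on $\pX$. It agrees with the Tits metric at distances less than $\pi$.

\begin{lemma}\label{l:ray}
If $\ell=\ell(\nu)>0$, then almost surely there is a geodesic ray $\alpha$ in $X$ with $d(x_T,\alpha(\ell T))=o(T)$ and $\angle(\xi,\alpha(\infty))=\pi/2$.
\end{lemma}

\begin{proof}
Choose $\gamma_T\in\Gamma$ so that $x_T$ lies in the $\gamma_T$-translate of a fixed bounded fundamental domain. The increments $\gamma_T^{-1}\gamma_{T+1}$ are stationary and ergodic, with integrable displacement. By the theorem of Karlsson and Margulis \cite{KM}, the orbit of such a cocycle with positive drift stays within sublinear distance of a geodesic ray $\alpha$. Since $b_\xi(x_T)$ is constant,
\[-\cos\angle(\xi,\alpha(\infty))=\lim_{T\to\infty}b_\xi(\alpha(T))/T=0.\qedhere\]
\end{proof}

\subsection{Characterization of $w^s$}
\begin{proof}[Proof of Theorem \ref{t:B}]
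(4)$\Rightarrow$(3). If $\ell(\nu)>0$, then by Lemma \ref{l:ray} almost every center lies on a Tits geodesic of length $\pi/2$, so it is not isolated.

(3)$\Rightarrow$(2). For every $\theta>0$, the point $x_T$ lies in $A_T=H\cap B(x_0,\theta T)$ with probability tending to one. We have $\Vol_H(A_T)\le Ke^{K\theta T}$. By Lemma \ref{l:spread}, $\nu$ must be completely invariant.

(2)$\Rightarrow$(1). This is Proposition \ref{p:inv}.

(1)$\Rightarrow$(4). Almost every vector for $m$ is regular and recurrent \cite{Kn2}. By the product structure of $m$ and minimality, $\mu_o$-almost every $\xi$ is the endpoint of a regular geodesic $\alpha$ that is recurrent in $SM$. We recall why such a point is isolated.

Suppose that $\theta=\angle(\xi,\zeta)\in(0,\pi)$ for some $\zeta$. The angle $\angle_{\alpha(t)}(\xi,\zeta)$ tends to $\theta$ as $t\to\infty$. Choose $t_j\to\infty$ and $\gamma_j\in\Gamma$ with $\gamma_j\dot\alpha(t_j)\to\dot\alpha(0)$ and $\gamma_j\zeta\to\zeta'$. Then $\angle_{\alpha(t)}(\xi,\zeta')=\theta$ for all $t\in\RR$. The triangles with two vertices on $\alpha$ and ideal vertex $\zeta'$ have angle sum $\pi$, so they are flat. Thus $\alpha$ bounds a flat half-plane, contrary to regularity.
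\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Suppose that $X$ has isolated flats and that $\nu\ne w^s$ is an ergodic harmonic measure. By Theorem \ref{t:B}, $\nu$ is not completely invariant and $\ell=\ell(\nu)>0$. By Lemma \ref{l:ray}, the Tits component of a typical center $\xi$ is the boundary of a flat $\mathcal F$, and it contains $\alpha(\infty)$ for almost every path. Hence $d(x_T,\mathcal F)=o(T)$, where $\mathcal F$ depends only on $\xi$. For every $\theta>0$, the point $x_T$ therefore lies in
\[A_T=\{x\in H:\ d(x,x_0)\le2\ell T,\ d(x,\mathcal F)\le\theta T\}\]
with probability tending to one. But $\Vol_H(A_T)=O(T^ne^{K\theta T})$, which contradicts Lemma \ref{l:spread} for small $\theta$. So $w^s$ is the only extreme harmonic measure, and hence the only harmonic measure.

If $X$ contains no flat plane, it is Gromov hyperbolic \cite[III.H.1.5]{BH}. Let $x,y\in H$ be joined in $H$ by a path of length at most $R$, and let $q$ be the midpoint of $[x,y]$. This point is within distance $K$ of one of the rays from $x$ and $y$ to the center of $H$. Thus $d(q,H)\ge\frac12d(x,y)-K$. On the other hand, $q$ is within distance $K\log(2+R)$ of the path \cite[III.H.1.6]{BH}. So the ball of radius $R$ in $H$ lies in a ball of radius $K\log(2+R)$ in $X$, and its volume is at most $K(2+R)^K$.
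\end{proof}

\end{document}
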